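\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\interior{\operatorname{Int}}
\numberwithin{equation}{section}

\begin{document}

\title[Lyapunov graphs of Smale flows on $S^1\times S^{n-1}$]{Lyapunov graphs of Smale flows on $S^{1}\times S^{n-1}$ and on connected sums of sphere bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Yu characterized the Lyapunov graphs of nonsingular Smale flows on $S^1\times S^2$. We solve the same problem on $S^1\times S^{n-1}$ for every $n\ge3$, and more generally on $S^n$ and on all connected sums of products of two spheres. Singularities are allowed, and the mod $2$ Betti numbers of the regular level sets are prescribed. The answer is an explicit system of inequalities, which for $n\ge 4$ is no longer local. We also discuss what remains true on other manifolds.
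\end{abstract}
\maketitle

\section{Introduction}

The Lyapunov graph of a flow is obtained by collapsing the components of the level sets of a Lyapunov function. It records the basic sets and the way their neighborhoods are assembled. J. Franks \cite{F85} determined which graphs come from nonsingular Smale flows (\emph{NS flows}) on $S^3$. K. de Rezende \cite{Re} added singularities, and N. Oka \cite{Ok} treated lens spaces of odd order. B. Yu \cite{Yu} settled the case of NS flows on $S^1\times S^2$, where cycles and level sets other than tori appear. His theorem was extended to Smale flows with singularities on $S^1\times S^2$ by de Rezende, Ledesma and Manzoli Neto \cite{RLM}. Recently F. Chen \cite{Ch} refined it for nonsingular Morse--Smale flows.

All these results are three-dimensional. In higher dimensions, Lyapunov graphs labeled by Conley indices and Betti numbers have been studied by de Rezende and her collaborators. They related such graphs to the Poincar\'e--Hopf and Morse inequalities \cite{CR,BMR}, and realized graphs by Morse flows on manifolds constructed for the purpose \cite{BRMV,CMR}. As far as we know, the graphs of Smale flows on a \emph{given} manifold of dimension at least four have not been determined, even for a sphere.

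In this paper we determine them for $S^1\times S^{n-1}$, and in fact for every \emph{standard} manifold (Definition \ref{d:standard}). This class contains $S^n$, all connected sums of products $S^p\times S^{n-p}$, and twisted versions of these. Three difficulties arise when $n\ge4$:
\begin{itemize}
\item the embedded hypersurfaces cannot be listed, as the tori in $S^1\times S^2$ are in \cite{Yu};
\item saddle basic sets of all indices have to be built inside prescribed cobordisms;
\item two trees with the same vertices and the same adjacent weights may behave differently (Example \ref{ex}).
\end{itemize}

Our answer has the following form. Each vertex carries a number of \emph{marks}, which is read off from its label and its valence. Theorem \ref{t:main} says that a graph occurs on a standard manifold $M$ if and only if its marks can be joined in pairs by oriented paths, in a way that accounts for the weights of the edges and for the Betti numbers of $M$. For $n=3$ this contains the theorems of \cite{F85,Re,Yu,RLM}. For $n\ge4$, Theorem \ref{t:ineq} converts it into explicit inequalities.

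The construction behind these results (Theorem \ref{t:block}) works in any manifold, but we do not obtain a criterion for every closed manifold. We show that, among manifolds satisfying a parity condition, our criterion can hold only on connected sums of manifolds with four handles. We also show that for $n\ge6$ no algorithm solves the problem for all manifolds.

Several ideas are borrowed. The pairing of marks is in the spirit of Barannikov's pairing of critical points \cite{Ba} and of level set persistence \cite{CSM}. Connected sums of sphere products are used as level sets in \cite{CR,BRMV}. We create basic sets by cancelling critical points, which is a version of Shil'nikov's saddle-saddle bifurcation \cite{Sh} and of Asimov's round handle lemma \cite{As}. Enlarging a matrix by flow equivalence and then adding intersections in pairs is a device of Franks \cite{F85}.

Section \ref{s2} contains definitions and background. Section \ref{s3} derives the necessary conditions from homology, and Section \ref{s4} constructs flows. The main theorems are stated and proved in Section \ref{s5}. Section \ref{s6} concerns other manifolds.

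\section{Lyapunov graphs of Smale flows in dimension $n$}\label{s2}

Throughout, $n\ge3$ and $M$ is a smooth closed connected $n$-manifold. Homology has coefficients in $F_2=\mathbb Z/2$. We write $b_j=\dim H_j$ and $x_+=\max(x,0)$.

A \emph{Smale flow} is a smooth flow whose chain recurrent set is hyperbolic and of dimension at most one, and whose stable and unstable manifolds meet transversally. The \emph{index} of a basic set is the rank of its strong unstable bundle. By Bowen \cite{Bo}, a one-dimensional basic set is topologically equivalent to the suspension of the subshift of finite type defined by an irreducible nonnegative integer matrix $A$. Closed orbits correspond to permutation matrices. We put
\[
k=k(A)=\dim_{F_2}\ker(I-A \bmod 2).
\]

\begin{theorem}[Franks \cite{F84}]\label{t:franks}
Let $A$ and $A'$ be irreducible nonnegative integer matrices, neither a permutation matrix. Their suspensions are topologically equivalent if and only if $I-A$ and $I-A'$ have the same determinant and isomorphic cokernels over $\mathbb Z$.
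\end{theorem}

\begin{definition}
An \emph{abstract Lyapunov graph of dimension $n$} is a finite connected oriented graph $L$ without oriented cycles, with the following data.
\begin{enumerate}
\item Each vertex is labeled either by a singularity of index $u\in\{0,\dots,n\}$, or by a pair $(u,A)$ with $0\le u\le n-1$ and $A$ irreducible. In the second case $A$ must be a permutation matrix if $u=0$ or $u=n-1$.
\item Each edge $e$ has nonnegative integer \emph{weights} $g_j(e)$, $1\le j\le (n-1)/2$.
\end{enumerate}
\end{definition}

We write $e^+(v)$ and $e^-(v)$ for the numbers of incoming and outgoing edges at $v$, and $G_j^\pm(v)$ for the sums of their weights $g_j$. The cycle rank of $L$ is $\beta_1(L)$. For a function $a$ on the vertices, $a(Z)$ denotes its sum over a set $Z$, and $a(L)$ its total sum.

A \emph{Lyapunov function} of a Smale flow is a smooth function which is constant on each basic set, separates the basic sets, and has negative derivative along the flow elsewhere. Its graph is oriented by the flow, so edges point downwards. Choose a level component $\Sigma_e$ over each edge $e$, and set
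\[
g_j(e)=b_j(\Sigma_e)\ \text{ if } j<\tfrac{n-1}2,\qquad g_j(e)=\tfrac12 b_j(\Sigma_e)\ \text{ if } j=\tfrac{n-1}2 .
\]
By duality these numbers determine all $b_j(\Sigma_e)$. For an orientable surface, $g_1$ is the genus. We say that $L$ is \emph{associated} with a flow if it arises in this way from some Lyapunov function, the labels describing the basic sets by their index and their topological equivalence class.

The hypersurfaces $\Sigma_e$ cut $M$ into \emph{filtrating neighborhoods} $N_v$. The flow enters $N_v$ through $\partial_+N_v$ and leaves through $\partial_-N_v$. For a singularity of index $u$ put $h_u(v)=1$. For a label $(u,A)$ put $h_u(v)=h_{u+1}(v)=k(A)$. All other $h_j(v)$ are zero. The next result is classical for singularities.

\begin{theorem}[Bowen--Franks \cite{BF}, {\cite[(9.11)]{F82}}]\label{t:bf}
For all $j$ and $v$, we have $\dim H_j(N_v,\partial_-N_v)=h_j(v)$.
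\end{theorem}

\begin{definition}
At each vertex put
\[
m_1=h_1-(e^--1)_+,\qquad m_{n-1}=h_{n-1}-(e^+-1)_+,\qquad m_j=h_j\quad(1<j<n-1).
\]
The graph is \emph{admissible} if all $m_j(v)$ are nonnegative, $e^-(v)=0$ exactly when $h_0(v)\ne0$, and $e^+(v)=0$ exactly when $h_n(v)\neq0$. In that case we place $m_j(v)$ \emph{marks of degree $j$} at $v$, for $1\le j\le n-1$.
\end{definition}

\begin{definition}
Let $L$ be admissible. A \emph{strand} consists of a mark of degree $j\le n-2$ at a vertex $v$ (its \emph{lower end}), another mark at a vertex $w$ (its \emph{upper end}), and an oriented path from $w$ to $v$. Each strand is declared to be of one of two kinds.
\begin{enumerate}
\item For a \emph{cancelling} strand, the upper end has degree $j+1$ and the path contains at least one edge.
\item For an \emph{essential} strand, the upper end has degree $n-j$ and the path may be constant.
\end{enumerate}
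The \emph{color} of the strand is $\min(j,n-1-j)$. A \emph{strand system} is a set of strands which uses each mark exactly once, and in which each edge $e$ is traversed by exactly $g_j(e)$ strands of color $j$. It is \emph{of type $M$} if, for each $j$, the number of marks of degree $j$ on essential strands equals
\[
\bar b_j=\begin{cases} b_j(M)-\beta_1(L), & j=1,\ n-1,\\ b_j(M), & 1<j<n-1.\end{cases}
\]
\end{definition}

One may picture a strand as a summand $S^j\times S^{n-1-j}$ of the level sets, created by one handle and removed by another. The two handles either cancel or contribute a summand $S^j\times S^{n-j}$ to $M$.

\begin{definition}\label{d:standard}
We call $M$ \emph{standard} if it is $S^n$ or a connected sum of sphere bundles $S(\xi\oplus\mathbb R)$. Here $\xi$ is a vector bundle of rank $n-p$ over $S^p$, $1\le p\le n-2$, with $w_p(\xi)=0$ if $n=2p$. Both $p$ and $\xi$ may vary with the summand.

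We call $M$ \emph{even} if either $n$ is even and $x\cdot x=0$ for all $x\in H_{n/2}(M)$, or $n$ is odd and $w_{n-1}(M)=0$.
\end{definition}

Standard manifolds are even. For $n$ even, $H_{n/2}$ is spanned by fibers and sections with zero self-intersection. For $n$ odd, $H_{n-1}$ is spanned by two-sided spheres. On an even manifold of odd dimension, two-sided closed hypersurfaces have even Euler characteristic, so the weights defined above are integers.

\section{Homology and strand systems}\label{s3}

In this section $M$ is even and $L$ is associated with a Smale flow on $M$. We write $j'=n-1-j$.

Fix $N=N_v$. Let $R_j$ be the kernel of $H_j(\partial_-N)\oplus H_j(\partial_+N)\to H_j(N)$, and let $\iota_j$ be the dimension of the cokernel. Put $K_j^\pm=R_j\cap H_j(\partial_\pm N)$ and choose decompositions
\begin{equation}\label{e:dec}
H_j(\partial_\pm N)=K_j^\pm\oplus P_j^\pm\oplus C_j^\pm
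\end{equation}
in which $K_j^\pm\oplus P_j^\pm$ is the projection of $R_j$. Then $R_j$ is the direct sum of $K_j^-$, $K_j^+$ and the graph of an isomorphism $P_j^-\to P_j^+$. We use this isomorphism to write $P_j$ for both spaces.

\begin{lemma}\label{l:local}
\begin{enumerate}
\item $R_{j'}$ is the annihilator of $R_j$ for the intersection pairing of $\partial N$, and $\dim C_j^\pm=\dim K_{j'}^\pm$.
\item $\iota_j=\iota_{n-j}$, and $\iota_{n/2}$ is even if $n$ is even.
\item $h_j=\dim C_j^++\dim K_{j-1}^-+\iota_j$ for $1\le j\le n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $R_{j'}$ is Poincar\'e dual to the image of $H^j(N)\to H^j(\partial N)$, which is the annihilator of $R_j$. Hence $K^\pm_{j'}$ is the annihilator of the projection of $R_j$ to $H_j(\partial_\pm N)$. This proves (1).

By Lefschetz duality, the intersection pairing of $N$ induces a nondegenerate pairing between the cokernels in degrees $j$ and $n-j$. In degree $n/2$ it is alternating, since $M$ is even. This gives (2).

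By Theorem \ref{t:bf} and the exact sequence of the pair, $h_j-\dim K^-_{j-1}$ is the codimension of the image of $H_j(\partial_-N)$ in $H_j(N)$. This image has codimension $\dim C_j^+$ in the image of $H_j(\partial N)$, and (3) follows.
\end{proof}

Let $\phi_j:\bigoplus_eH_j(\Sigma_e)\to\bigoplus_vH_j(N_v)$ be the Mayer--Vietoris map, and put $\kappa_j=\dim\ker\phi_j$. Thus $\kappa_0=\beta_1(L)$. We use bold letters for direct sums over all vertices.

\begin{lemma}\label{l:global}
For $1\le j\le n-1$,
\begin{align}
b_j(M)&=\kappa_{j-1}+\iota_j(L)+\kappa_{j'},\label{e:betti}\\
\kappa_{j'}&=\kappa_j+\dim\mathbf C_j^--\dim\mathbf K_j^+.\label{e:kappa}
\end{align}
\end{lemma}

\begin{proof}
Let $I_1\subset I_2\subset H_j(M)$ be the images of $\bigoplus H_j(\Sigma_e)$ and $\bigoplus H_j(N_v)$. The Mayer--Vietoris sequence gives $\dim H_j(M)/I_2=\kappa_{j-1}$ and $\dim I_2/I_1=\iota_j(L)$. The dimension of $I_1$ is the rank of the restriction $H^j(M)\to\bigoplus H^j(\Sigma_e)$. This map is Poincar\'e dual to the connecting map $H_{n-j}(M)\to\bigoplus H_{j'}(\Sigma_e)$, whose rank is $\kappa_{j'}$. This proves \eqref{e:betti}.

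Let $\Delta_j$ be the diagonal in $\bigoplus_vH_j(\partial N_v)=\bigoplus_eH_j(\Sigma_e)^2$. Then $\ker\phi_j\cong\Delta_j\cap\mathbf R_j$, and $\Delta_{j'}\cap\mathbf R_{j'}$ is the annihilator of $\Delta_j+\mathbf R_j$. Hence $\kappa_{j'}=\kappa_j+\dim\Delta_j-\dim\mathbf R_j$. Since $\dim\Delta_j=\sum_v b_j(\partial_-N_v)$, equation \eqref{e:kappa} follows from \eqref{e:dec}.
\end{proof}

\begin{proposition}\label{p:nec}
$L$ is admissible and has a strand system of type $M$.
\end{proposition}

\begin{proof}
The conditions on $h_0$ and $h_n$ follow from Theorem \ref{t:bf}. We have $\dim K_0^-=(e^--1)_+$ and $\dim C^+_{n-1}=\dim K_0^+=(e^+-1)_+$. So Lemma \ref{l:local} shows that $L$ is admissible. It also lets us divide the marks of degree $j$ at each vertex into
\begin{itemize}
\item $\dim C_j^+=\dim K_{j'}^+$ \emph{lower} marks, if $j\le n-2$;
\item $\dim K_{j-1}^-=\dim C^-_{n-j}$ \emph{upper} marks, if $j\ge2$;
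\item $\iota_j$ remaining marks.
\end{itemize}
By Lemma \ref{l:local}(2), the remaining marks can be paired into essential strands with constant paths. We will join the lower marks to the upper marks so that, for $1\le i\le n-2$, exactly $\kappa_{i'}$ of the resulting strands are essential with lower degree $i$. By \eqref{e:betti}, the system is then of type $M$.

Fix a color $j\le j'$ and drop the subscript $j$. We form an acyclic wiring diagram, directed upwards, with two nodes for each vertex. The nodes carry the isomorphisms
\[
H_j(\partial_-N_v)\to K^-\oplus P\oplus C^-\qquad\text{and}\qquad K^+\oplus P\oplus C^+\to H_j(\partial_+N_v)
\]
given by \eqref{e:dec}. There is one wire for each vector in a basis of each of the spaces $H_j(\Sigma_e)$, $P$, $K^\pm$, $C^\pm$. Composing the isomorphisms from the bottom of $L$ to the top gives an isomorphism
\[
T:\mathbf K^+\oplus\mathbf C^+\to\mathbf K^-\oplus\mathbf C^-.
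\]
A family of classes $x_e\in H_j(\Sigma_e)$ lies in $\ker\phi_j$ exactly when, at each vertex, its two $P$-components agree and its $C^\pm$-components vanish. Therefore
\begin{equation}\label{e:ker}
\ker\phi_j\cong\{a\in\mathbf K^+: Ta\in\mathbf K^-\}.
\end{equation}

Suppose $j<j'$. By \eqref{e:ker}, the block $\mathbf K^+\to\mathbf C^-$ of $T$ has rank $\dim\mathbf K^+-\kappa_j$. Extend a maximal independent set of its rows to one for the injective map $T|\mathbf K^+$. This gives a nonzero minor of $T$ which uses all columns of $\mathbf K^+$ and exactly $\kappa_j$ rows of $\mathbf K^-$. Write $T$ as a product with one factor for each node, and expand this minor by the Cauchy--Binet formula. A nonzero term selects equally many incoming and outgoing wires at each node. It thus yields paths without common wires from the wires of $\mathbf K^+$ to the chosen rows. The unused wires are also balanced at each node, so they split into paths starting in $\mathbf C^+$. Every path runs through at least one edge of $L$.

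Identify the wires of $C^+,K^+$ with the lower marks of degrees $j,j'$, and those of $K^-,C^-$ with the upper marks of degrees $j+1,j'+1$. The paths from $\mathbf C^+$ to $\mathbf K^-$ and from $\mathbf K^+$ to $\mathbf C^-$ become cancelling strands, and the others become essential. There are $\kappa_j$ paths from $\mathbf K^+$ to $\mathbf K^-$. By \eqref{e:kappa}, there are $\kappa_{j'}$ paths from $\mathbf C^+$ to $\mathbf C^-$. Each edge $e$ is used $g_j(e)$ times, as required.

Suppose $j=j'$. Then $G_j^\pm=\dim K^\pm+\frac12\dim P$ at each vertex. Proceed upwards through $L$. At each vertex, let $\dim K^-$ of the arriving strands end at the upper marks of degree $j+1$. Distribute the others, together with $\dim K^+$ new ones, over the edges above the vertex according to their weights. We obtain $\dim\mathbf K^+$ strands, and this number is at least $\kappa_j$ by \eqref{e:ker}. As $j+1=n-j$, we may declare $\kappa_j$ of them essential and the rest cancelling.
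\end{proof}

\section{Construction of filtrating neighborhoods}\label{s4}

To obtain transversality later, we keep track of the size of our basic sets. A \emph{thin family} in a manifold is a family of plaques $\varphi(\mathbb R^a\times\{c\})$, $c\in C$, where $\varphi$ is a chart and $C$ is a bounded set of upper box dimension less than $1/2$.

A \emph{thin block} is a compact connected $n$-manifold $N$ with a vector field, pointing inward along $\partial_+N$ and outward along $\partial_-N$, such that:
\begin{enumerate}
\item the maximal invariant set is a single hyperbolic basic set of dimension at most one;
\item the traces of its stable and unstable manifolds on $\partial N$ are covered by countably many thin families, each plaque being open in one such trace.
\end{enumerate}
A connected cobordism with one Morse critical point is a thin block. So is a disk bundle over a circle with an attracting or repelling core.

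Let $1\le u\le n-2$ and $s=n-1-u$. Let $f$ be a Morse function on a connected cobordism $(N;\partial_-N,\partial_+N)$. Suppose that its critical points are $q_1,\dots,q_l$, of index $u$ on the level $-1$, and $p_1,\dots,p_l$, of index $u+1$ on the level $1$. Let $X$ be a descending gradient-like field, linear in Morse charts. The level $\Sigma=f^{-1}(0)$ contains the $u$-spheres $U_i=W^u(p_i)\cap\Sigma$ and the $s$-spheres $S_j=W^s(q_j)\cap\Sigma$. To \emph{reglue} means to cut along $\Sigma$ and to attach the upper half to the lower half by a diffeomorphism isotopic to the identity. This changes the flow but not the manifold.

\begin{lemma}[{\cite[Theorem 5.6]{Mi}}]\label{l:milnor}
Let $h$ be a diffeomorphism between neighborhoods of $0$ in $\mathbb R^u\times\mathbb R^s$, with $h(0)=0$. Suppose that the image of $\mathbb R^u\times0$ is transverse to $0\times\mathbb R^s$ at $0$. Then an isotopy with arbitrarily small support makes $h$ equal, near $0$, to a diagonal matrix with entries $\pm1$, without changing the intersection of these two submanifolds.
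\end{lemma}

The signs replace Milnor's two orientation hypotheses.

\begin{proposition}\label{p:horse}
Let $A=(a_{ij})$ be an irreducible $l\times l$ matrix. Suppose that $U_i$ meets $S_j$ transversally in $a_{ij}+\delta_{ij}$ points. Then $N$ can be made a thin block with label $(u,A)$.
\end{proposition}

\begin{proof}
Choose $o_i\in U_i\cap S_i$, and let $\gamma_i$ be the closure of its orbit. Let $E$ be the set of all other intersection points. We regard $\alpha\in E\cap U_i\cap S_j$ as an arrow from $i$ to $j$. The subshift defined by $A$ consists of the bi-infinite paths of such arrows. We shall cancel $p_i$ against $q_i$ along $\gamma_i$.

\emph{Step 1. A normal form.}
Take Morse coordinates $(z,x,y)\in\mathbb R\times\mathbb R^u\times\mathbb R^s$ in which $p_i=(1,0,0)$ and $q_i=(-1,0,0)$, the arc $\gamma_i$ lies on the segment between them, and
\[
f=1-(z-1)^2-|x|^2+|y|^2,\qquad f=-1+(z+1)^2-|x|^2+|y|^2,
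\]
respectively. Fix a smooth function $\nu$, negative on $(-1,1)$, with $\nu(z)=|z|-1$ for $|z|\ge1/2$. In both charts we may assume
\begin{equation}\label{e:model}
X=\nu(z)\partial_z+x\partial_x-y\partial_y .
\end{equation}
An isotopy of a sphere fixing one point can move any finite set of other points into a given open set. So we can reglue by a diffeomorphism preserving each $U_i$, followed by one preserving each $S_j$, to arrange the following. The orbit of every $\alpha\in E\cap U_i\cap S_j$ leaves $p_i$ in $\{z>1,\ x\neq0\}$ and approaches $q_j$ in $\{z<-1,\ y\ne0\}$.

Next apply Lemma \ref{l:milnor} at $o_i$, reflecting coordinates at $q_i$ if necessary, so that the holonomy between the two charts along $\gamma_i$ is that of \eqref{e:model}. After a time change away from the critical points, the two charts extend to one chart around $\gamma_i$ in which \eqref{e:model} holds. This is the normal form used in the proof of \cite[Theorem 5.4]{Mi}. Fix a small $r>0$, and let $O$ be the union of the disjoint boxes
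\[
O_i=\{|z|\le1+r,\ |x|\le r,\ |y|\le r\}.
\]

On the orbit of $\alpha\in E\cap U_i\cap S_j$, take the points $(z'_\alpha,a_\alpha,0)\in O_i$ and $(z''_\alpha,0,b_\alpha)\in O_j$ at distance $r/2$ from $p_i$ and $q_j$. Then $z'_\alpha>1$, $z''_\alpha<-1$ and $a_\alpha,b_\alpha\ne0$. Through these points pass the small disks
\[
D'_\alpha=\{(z'_\alpha,a_\alpha,y)\},\qquad D''_\alpha=\{(z''_\alpha,x,b_\alpha)\},
\]
which are transverse to $W^u(p_i)$ and $W^s(q_j)$ respectively. Regluing near $\alpha$ by Lemma \ref{l:milnor} and shrinking the disks, we arrange that $D'_\alpha\subset W^s(q_j)$ and $D''_\alpha\subset W^u(p_i)$.

Choose coordinates $(\xi,\eta)\in\mathbb R^u\times\mathbb R^s$ on $\Sigma$ near $\alpha$, with $U_i=\{\eta=0\}$ and $S_j=\{\xi=0\}$. Put $Q_\alpha=\{|\xi|,|\eta|\le1\}$ and $Q'_\alpha=\{|\xi|,|\eta|\le2\}$, and let $Q$ and $Q'$ be their unions. We take the $Q'_\alpha$ disjoint from each other, from $O$ and from the other spheres. We also take them so small that $\{\eta=0\}$ flows forward into $D''_\alpha$ and $\{\xi=0\}$ flows backward into $D'_\alpha$.

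\emph{Step 2. Removing the singularities.}
Let $K\subset O$ be the union of the boxes $\{|z|\le1+\delta,\ |x|,|y|\le\delta\}$. For small $\delta$, the field $X$ has the following properties.
\begin{enumerate}
\item[(a)] An orbit segment with both ends in $K$ either lies in $O$ or crosses $\interior Q$.
\item[(b)] A point of $Q'$ has $|\eta|<1$ if its backward orbit meets $K$, and $|\xi|<1$ if its forward orbit meets $K$.
\item[(c)] If the forward orbit of $(\xi,0)\in Q_\alpha$ meets $K$, then it first crosses $D''_\alpha$, and from there stays in $O$ until it reaches $K$. The same holds backward for $(0,\eta)$ and $D'_\alpha$.
\end{enumerate}
Indeed, orbit segments running from a compact set to $\partial N$ stay a definite distance from $\bigcup\gamma_i$. This gives (b). If (a) failed as $\delta\to0$, then points outside $O$ on the offending segments would accumulate at a point whose orbit reaches $\partial N$ in neither direction. That orbit passes through $E$, so the segments would cross $\interior Q$ after all. For (c), an orbit from $D''_\alpha$ can leave $O_j$ only where $|x|=r$. There $f\le-1-3r^2/4<\min_Kf$.

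Now define
\[
X'=X+\theta(z)\rho(|x|)\rho(|y|)\,\partial_z .
\]
Here $\theta\ge0$ is supported in $\{|z|<1+\delta\}$ and satisfies $\nu+\theta>0$. The function $\rho\geq 0$ is nonincreasing, equal to $1$ near $0$, and supported in $[0,\delta)$. The field $X'$ has no zeros, and no half-orbit stays in $O$. Outside $K$, the function $f$ decreases at a definite rate. Hence a complete orbit of $X'$ visits $K$ at arbitrarily large positive and negative times. By (a), it crosses $\interior Q$.

Call a nonconstant $X'$-orbit segment a \emph{passage} if its ends lie in $Q$ and it has no other point in $\interior Q'$. Passages have bounded length, since otherwise a limit would be a complete orbit missing $\interior Q'$. So they form a compact set.

\emph{Claim.} There is a passage from $\{\eta=0\}\subset Q_\alpha$ to $\{\xi=0\}\subset Q_\beta$ if and only if the arrow $\beta$ begins where $\alpha$ ends. It is then unique, its ends lie in $\interior Q$, and it meets $Q'$ nowhere else. Its holonomy carries the first disk to a disk transverse to the second.

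A passage must meet $K$, because $f=0$ at both ends. By (a) and (c), a passage as in the Claim contains a segment from $D''_\alpha$ to $D'_\beta$ inside a single box $O_j$. This proves ``only if''. A segment of this kind with duration $T$ runs from $(z''_\alpha,e^{-T}a_\beta,b_\alpha)$ to $(z'_\beta,a_\beta,e^{-T}b_\alpha)$. It meets $K$, so $T\ge\log(|b_\alpha|/\delta)$. For small $\delta$, it therefore extends to a passage between the two disks, with ends in $\interior Q$ and no other point in $Q'$.

It remains to solve $\zeta(T,T)=z'_\beta$, where $\zeta(t,T)$ is defined by
\[
\partial_t\zeta=\nu(\zeta)+\theta(\zeta)\,\rho(e^{t-T}|a_\beta|)\,\rho(e^{-t}|b_\alpha|),\qquad \zeta(0,T)=z''_\alpha .
\]
Since $\partial_t\zeta>0$ when $|\zeta|>1$, any solution gives a segment inside $O_j$. For large $T$, both factors $\rho$ equal $1$ during a long time interval, so $\zeta(T,T)>z'_\beta$. Also $\zeta(0,0)<z'_\beta$, so a solution exists. The right side of the differential equation is nondecreasing in $T$, whence $\partial_T\zeta\ge0$. At any solution, therefore,
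\[
\frac{d}{dT}\zeta(T,T)\ge\nu(z'_\beta)>0 .
\]
This gives uniqueness. Finally, parametrize the orbits of $D''_\alpha$ by the elapsed time $T$ and the current value of $x$. The same inequality says that their union projects locally diffeomorphically to $(z,x)$-space at the solution. Hence it is transverse to $D'_\beta$, and the Claim is proved.

\emph{Step 3. An affine horseshoe.}
Let $(\xi_{\alpha\beta},0)$ and $(0,\eta_{\alpha\beta})$ be the ends of the passage in the Claim, and let $\Pi$ be its holonomy. Distinct passages have distinct initial points and distinct final points. By Lemma \ref{l:milnor}, there is a diffeomorphism $\psi_1$ of $\Sigma$, isotopic to the identity and supported in small neighborhoods of the points $(\xi_{\alpha\beta},0)$, such that near each of them
\[
\Pi\psi_1(\xi,\eta)=\bigl(J(\xi-\xi_{\alpha\beta}),\ \eta_{\alpha\beta}+J'\eta\bigr).
\]
Here $J,J'$ are diagonal matrices with entries $\pm1$, depending on $\alpha,\beta$. Moreover, there are no new passages from $\psi_1\{\eta=0\}$ to $\{\xi=0\}$.

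Let $\chi\ge0$ be supported in $\interior Q'$ and equal to $1$ on $Q$. Let $\psi_2$ be the time $\log\lambda$ map of $\chi\cdot(\xi\partial_\xi-\eta\partial_\eta)$, with $\lambda$ large. Reglue the flow of $X'$ along $Q'$ by $\psi_1\psi_2$.

Consider a complete orbit of the new flow. As before, it visits $K$ and crosses $\interior Q'$ at arbitrarily large positive and negative times. Between successive visits to $K$ it crosses $\Sigma$ at most once. So if it arrives at $w\in\interior Q'$, then (b) gives $|\eta(w)|<1$ and $|\xi(\psi_2w)|<1$. Along the flow defining $\psi_2$, the quantity $|\xi|$ does not decrease and $|\eta|$ does not increase. Hence the trajectory from $w=(\xi,\eta)$ to $\psi_2w$ stays in $Q$. It follows that $\psi_2w=(\lambda\xi,\eta/\lambda)$ and $|\xi|<1/\lambda$.

Successive crossings are thus joined by passages from $\psi_1\{|\eta|\le1/\lambda\}$ to $\{|\xi|\le1/\lambda\}$. By compactness, for large $\lambda$ these are close to the passages in the Claim. So the maximal invariant set is the suspension of the maximal invariant set of the return map
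\[
(\xi,\eta)\longmapsto\bigl(J(\lambda\xi-\xi_{\alpha\beta}),\ \eta_{\alpha\beta}+J'\eta/\lambda\bigr).
\]
For each pair of consecutive arrows, this map sends $\{|\lambda\xi-\xi_{\alpha\beta}|\le1/\lambda,\ |\eta|\le1\}\subset Q_\alpha$ onto $\{|\xi|\le1/\lambda,\ |\eta-\eta_{\alpha\beta}|\le1/\lambda\}\subset Q_\beta$. It is an affine horseshoe on the boxes $\{|\xi|\le1/\lambda,\ |\eta|\le1\}$. Its invariant set is hyperbolic of index $u$ and is conjugate to the subshift of $A$. Its local stable and unstable sets are products of a disk with a set of upper box dimension at most $\log|E|/\log\lambda$. For large $\lambda$ the block is therefore thin.
\end{proof}

\begin{theorem}\label{t:block}
Let $1\le u\le n-2$. Let $N$ be a connected cobordism with a Morse function having $l\ge0$ critical points of index $u$, $l$ of index $u+1$, and no others.
\begin{enumerate}
\item Let $A$ be irreducible and not a permutation matrix. If $k(A)=\dim H_u(N,\partial_-N)$, then $N$ can be made a thin block with label $(u,A)$.
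\item Suppose that $l=1$ and that, for some gradient-like field, the critical points are joined by no orbit or by exactly two transverse orbits. Then $N$ can be made a thin block for a closed orbit of index $u$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Add cancelling pairs until $l$ exceeds the size of $A$, and order the critical points as above. The level $\Sigma$ is connected, because $N$ is obtained from $\Sigma\times[0,1]$ by attaching handles of indices $u+1\ge2$ and $n-u\ge2$. Diffeomorphisms of $\Sigma$ isotopic to the identity can move any finite set of points, with given tangent planes, to any other of the same size. So after regluing, every $U_i$ meets every $S_j$, and does so transversally. Put $\Gamma_{ij}=|U_i\cap S_j|$. A finger move near an intersection point increases any one entry of $\Gamma$ by $2$. Modulo $2$, $\Gamma$ is the differential of the Morse complex, so its nullity is $k(A)$.

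The $l\times l$ matrix $B=(I-A)\oplus I$ is nonzero and has the same rank modulo $2$ as $\Gamma$. The map $SL_l(\mathbb Z)\to GL_l(F_2)$ is onto. Hence, after multiplying $B$ on both sides by elements of $SL_l(\mathbb Z)$, we have $B\equiv\Gamma\pmod 2$.

Choose an entry $B_{ij}\ne0$. Add even multiples of column $j$ to the other columns, and then an even multiple of another column to column $j$, so that all entries of row $i$ become very negative. Then add large even multiples of row $i$ to the other rows. Now all entries of $B$ are very negative, while its determinant, cokernel and parity are unchanged.

Put $A'=I-B$. By Theorem \ref{t:franks}, $A'$ and $A$ have equivalent suspensions. The entries of $A'+I-\Gamma$ are even and nonnegative, so finger moves turn $\Gamma$ into $A'+I$. Apply Proposition \ref{p:horse}.

(2) Again we may order the critical points as above, and $\Sigma$ is connected. If $U_1\cap S_1$ is empty, a finger move along an arc from $U_1$ to $S_1$ creates two intersection points. Apply Proposition \ref{p:horse} with $A=(1)$.
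\end{proof}

\begin{lemma}\label{l:glue}
Suppose that disjoint connected two-sided hypersurfaces cut $M$ into pieces according to the graph $L$, with the weights of $L$. Suppose that each piece $N_v$ can be made a thin block with the label of $v$, where $\partial_+N_v$ corresponds to the incoming edges. Then $L$ is associated with a Smale flow on $M$.
\end{lemma}

\begin{proof}
We first show that two countable collections of thin families in a closed manifold $\Sigma$ can be made transverse by a diffeomorphism close to the identity. Composing flows of finitely many vector fields, we obtain diffeomorphisms $\psi_\tau$, for $\tau$ near $0\in\mathbb R^D$, such that $\tau\mapsto D\psi_\tau(P)$ is a submersion to the Grassmann bundle for every tangent plane $P$.

Take two thin families, with plaques of dimensions $a,b$ and parameter sets $C,C'$. In the product of the two Grassmann bundles, consider the pairs of planes which have the same base point and do not span. Stratified by the dimension of the span, they form finitely many submanifolds of codimension at least $a+b+1$, each submersing onto the second factor. Let $x\in\mathbb R^a$ and $y\in\mathbb R^b$ be the coordinates along the plaques. The tuples $(\tau,x,y,c,c')$ giving a nontransverse intersection then form finitely many manifolds, which submerse to $(c,c')$-space with fibers of dimension at most $D-1$. The part over $C\times C'$ has Hausdorff dimension less than $D$. Hence almost every $\tau$ works for this pair of families, and so for all pairs.

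Now attach the blocks one at a time from the bottom of $L$ upwards, using flow collars. When attaching $N_v$, perturb the gluing map so that the unstable traces on $\partial_-N_v$ are transverse to the stable traces of all earlier basic sets. This is possible because holonomy preserves thinness. The resulting manifold is $M$. Since $L$ has no oriented cycles, the chain recurrent set is the union of the given basic sets, and we have a Smale flow.

Each block has a smooth Lyapunov function which is constant on $\partial_+N_v$ and on $\partial_-N_v$ \cite{Co,Wi}. Its regular levels are parallel to these boundaries. Its critical level is connected, being a nested intersection of compact deformation retracts of $N_v$. Rescaling these functions and joining them across collars gives a Lyapunov function with graph $L$.
\end{proof}

\section{Main results: Lyapunov graphs of Smale flows on standard manifolds}\label{s5}

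\begin{theorem}\label{t:main}
Let $M$ be a standard manifold of dimension $n\ge3$, and let $L$ be an abstract Lyapunov graph of dimension $n$. Then $L$ is associated with a Smale flow on $M$ if and only if $L$ is admissible and has a strand system of type $M$.
\end{theorem}

The flow is an NS flow exactly when no vertex is labeled by a singularity.

\begin{proof}
\emph{The necessity.} This is Proposition \ref{p:nec}.

\emph{The sufficiency.} Fix a strand system of type $M$. Give the vertices distinct integer heights $H(v)$ which decrease along the edges. We construct a Morse function $f$, a gradient-like field, and a decomposition to which Lemma \ref{l:glue} applies.

\emph{Step 1. The graph without strands.}
To each vertex we assign a sphere with $e^++e^-$ holes, on which $f$ ranges over $[H(v)-\frac13,H(v)+\frac13]$. A sink or source has valence one by admissibility, and receives a ball with a minimum or maximum.

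For any other vertex, start with $S^{n-1}\times[0,1]$. Attach $(n-1)$-handles to the bottom along $e^--1$ round spheres $\{x_1=\mathrm{const}\}$, and to the top along $e^+-1$ round spheres $\{x_2=\mathrm{const}\}$, all constants being near $0$. This gives $e^--1$ critical points of index $1$ and $e^+-1$ of index $n-1$. Every upper boundary component is joined to every lower one by an open set of orbits. By admissibility, both kinds of critical points occur together only if $n=3$. In that case each point of index $2$ is joined to each point of index $1$ by exactly two transverse orbits.

For each strand, choose an orbit in each piece along its path, running between the boundary components which the path prescribes. In a sink or source, it runs between the boundary and the extremum. Use different orbits for different strands. Join the pieces by cylinders $S^{n-1}\times[0,1]$ according to $L$, so that the orbits of each strand match. This is possible because $n-1\ge2$.

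Up to connected sum with a twisted sphere, the result $M_0$ is a connected sum of $\beta_1(L)$ linear $S^{n-1}$-bundles over $S^1$. Each can be made orientable or not, by the choice of gluing on an edge outside a spanning tree.

\emph{Step 2. Inserting the strands.}
Since the system is of type $M$, we can match the bundles in $M_0$ with $\beta_1(L)$ of the summands of $M$, and the essential strands with all the other summands. Here a bundle over $S^p$ is matched with a strand whose ends have degrees $p$ and $n-p$, in either order. For an essential strand let $Y$ be its summand. For a cancelling strand let $Y=S^n$.

Suppose the strand has its lower end of degree $j$ at $v$, and its upper end of degree $j^*$ at $w$. Then $Y$ has a Morse function with four critical points, of indices $0,j,j^*,n$, whose values are $H(v)-1$, $H(v)$, $H(w)$, $H(w)+1$. For a cancelling strand, where $H(v)<H(w)$, add a cancelling pair to the height function of $S^n$. For $Y=S(\xi\oplus\mathbb R)$, add the $\mathbb R$-coordinate to a height function of the base. The two middle critical points then lie on one level, and can be kept there or separated in either order.

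If $v\neq w$, a level between $H(v)$ and $H(w)$ bounds a ball with one $j$-handle. The mod $2$ intersection form of this handlebody vanishes, since $Y$ is even. By duality and the exact sequence of the pair, the level has the mod $2$ homology of $S^j\times S^{n-1-j}$. It is connected, because $1\le j\le n-2$.

Take the part of $Y$ over $[H(v)-\frac14,H(w)+\frac14]$, and remove a narrow tube of orbits running from top to bottom. What is left is $Y$ minus a ball. By the disk theorem, a neighborhood of its boundary can be identified with a neighborhood of the boundary of a flow box, preserving functions and orbits. Substitute it for a narrow flow box, over the same interval, around the orbit chosen for the strand. This forms the connected sum with $Y$, with either orientation we wish, up to a twisted sphere.

After doing this for all strands, we have the connected sum of $M$ with a twisted sphere. We remove the latter by regluing along one edge hypersurface, using a diffeomorphism supported in a disk. Thus $M$ is cut into connected pieces $N_v$ according to $L$. The hypersurface over an edge is the connected sum of the middle levels of the strands through that edge, so it has the prescribed weights.

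\emph{Step 3. The blocks.}
Each mark has contributed one critical point, so $N_v$ has exactly $h_j(v)$ critical points of index $j$. If $v$ is labeled by a singularity, then $N_v$ is already a thin block. If $v$ is an attracting or repelling closed orbit, then $N_v$ is a ball with a $1$-handle, hence a disk bundle over a circle.

Let $v$ have label $(u,A)$ with $1\le u\le n-2$. Inside $N_v$, the invariant manifolds of an inserted critical point stay in the tube of its strand. If that tube contains a second critical point of $N_v$, the two lie on the same level. So the only connecting orbits in $N_v$ are the pairs from Step 1. The Morse differential therefore vanishes modulo $2$, and $\dim H_u(N_v,\partial_-N_v)=k(A)$. Part (2) or part (1) of Theorem \ref{t:block} applies, according as $A$ is a permutation matrix or not. Lemma \ref{l:glue} completes the proof.
\end{proof}

\begin{corollary}\label{c:s1}
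An abstract Lyapunov graph $L$ of dimension $n\geq 3$ is associated with a Smale flow on $S^1\times S^{n-1}$ if and only if it is admissible and one of the following holds.
\begin{enumerate}
\item $\beta_1(L)=1$, and $L$ has a strand system with no essential strand.
\item $L$ is a tree and has a strand system with exactly one essential strand, whose ends have degrees $1$ and $n-1$.
\end{enumerate}
It is associated with a Smale flow on $S^n$ if and only if it is an admissible tree and has a strand system with no essential strand.
\end{corollary}

\begin{remark}
Let $n=3$. Every strand joins degrees $1$ and $2$, and one with a nonconstant path may be declared of either kind. Building strands upwards, we find that the least possible number of constant paths at $v$ is $(m_2-G_1^-)_+$. So for an admissible graph the condition of Theorem \ref{t:main} reads
\begin{gather*}
G_1^+-G_1^-=m_1-m_2\quad\text{at each vertex},\\
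\sum_v\bigl(m_2(v)-G_1^-(v)\bigr)_+\le b_1(M)-\beta_1(L)\le m_2(L).
\end{gather*}
For $S^3$ and $S^1\times S^2$ these are the conditions of \cite{F85,Re,Yu,RLM}. For instance, take a tree without singularities and with all weights $1$. At a saddle vertex, admissibility means $0<e^\pm\le k+1$, and $m_2-G_1^-=k+1-e^+-e^-$. On $S^1\times S^2$ we obtain $k\le e^++e^-$, with equality at no more than one vertex. This is Yu's theorem for trees.
\end{remark}

We now give inequalities for $n\ge4$. A \emph{splitting} of a vertex of an admissible graph is a decomposition $m_j=c_j+d_j$ into nonnegative integers, with $d_1=c_{n-1}=0$, such that for $1\le j\le(n-1)/2$
\begin{equation}\label{e:split}
d_{n-j}\le G_j^-,\qquad
G_j^+-G_j^-=\begin{cases}c_j+c_{n-1-j}-d_{j+1}-d_{n-j}, & j<\frac{n-1}2,\\ c_j-d_{j+1}, & j=\frac{n-1}2.\end{cases}
\end{equation}
The numbers $c_j$ and $d_j$ will count lower and upper ends.

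The equations determine the sums $d_j+d_{n-j}$ one after another. A vertex has marks in at most two consecutive degrees. Hence its splitting is unique if it exists, unless $n=2\mu+1$ and its label is $(\mu,A)$. In that case we choose the splitting with the least $d_\mu$. The others are obtained by a \emph{shift}: add $t$ to $d_\mu$ and $c_{\mu+1}$, and subtract $t$ from $c_\mu$ and $d_{\mu+1}$, where
\[
0\le t\le\sigma(v):=\min\{c_\mu(v),d_{\mu+1}(v)\}.
\]
At all other vertices $\sigma(v)=0$. Define integers $r_j$ by
\[
r_0=0,\qquad r_{j-1}+r_j=m_j(L)-\bar b_j\quad(1\le j\le n-1).
\]

For $1\le j<(n-1)/2$, let $L_j$ be the following network. Each vertex $v$ gives three nodes $v^1,v^2,v^3$, an arc $v^1\to v^2$ of capacity $G_j^-(v)-d_{n-j}(v)$, and an arc $v^2\to v^3$ of infinite capacity. Each edge $e$ from $w$ to $v$ gives an arc $v^3\to w^1$ of capacity $g_j(e)$. For a set $Z$ of nodes, let $\operatorname{cap}_j(Z)$ be the total capacity of the arcs leaving $Z$, and put $Z^i=\{v:v^i\in Z\}$. Finally, put
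\[
\epsilon_j(Z)=\begin{cases}\min\{\sigma(Z^2),\ c_{j+1}(L)-r_{j+1}\}, & n=2j+3,\\ 0, &\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{t:ineq}
Let $M$ be a standard manifold of dimension $n\ge4$. An abstract Lyapunov graph $L$ of dimension $n$ is associated with a Smale flow on $M$ if and only if the following hold.
\begin{enumerate}
\item $L$ is admissible and every vertex has a splitting.
\item $r_{n-1}=0$, and $0\le r_j\le c_j(L)$ for $1\le j\le(n-1)/2$.
\item For $1\le j<(n-1)/2$ and every set $Z$ of nodes of $L_j$,
\[
\begin{split}
c_j(Z^3)\le\operatorname{cap}_j(Z)&+\min\{r_j,\ d_{j+1}(Z^2)+\epsilon_j(Z)\}\\
&+\min\{c_j(L)-r_j,\ d_{n-j}(Z^1)\}.
\end{split}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}, we must compare (1)--(3) with the existence of a strand system of type $M$.

\emph{The necessity.} Take such a system. The ends of a strand with constant path have degrees differing by at most one, and we now regard the end of larger degree as its lower end. The numbers of lower and upper ends at each vertex then satisfy \eqref{e:split}. They differ from the chosen splitting by a shift $t_v\le\sigma(v)$. Counting marks degree by degree shows that exactly $r_j$ cancelling strands have lower degree $j$. This gives (1) and (2). When $n=2\mu+1$, it also gives $\sum t_v\le c_\mu(L)-r_\mu$.

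Let $j<(n-1)/2$. A strand with lower end of degree $j$ at $v$ and upper end at $w$ defines a path in $L_j$ starting at $v^3$. We stop this path at $w^2$ if the strand is cancelling, and at $w^1$ if it is essential. These paths respect the capacities. For the arc $w^1\to w^2$, this holds because $d_{n-j}(w)$ of the $G_j^-(w)$ strands of color $j$ arriving at $w$ end at marks of degree $n-j$. Each of the $c_j(Z^3)$ paths starting in $Z$ either leaves $Z$, or ends in $Z$ and is cancelling, or ends in $Z$ and is essential. The three terms on the right of (3) bound these three numbers.

\emph{The sufficiency.} Fix $j<(n-1)/2$. Add to $L_j$ a source, a sink, two nodes $\omega_1,\omega_2$, and the following arcs, with capacities in parentheses:
\begin{gather*}
\text{source}\to v^3\ \ (c_j(v)),\qquad v^1\to\omega_1\ \ (d_{n-j}(v)),\qquad v^2\to\omega_2\ \ (d_{j+1}(v)),\\
\omega_1\to\text{sink}\ \ (c_j(L)-r_j),\qquad \omega_2\to\text{sink}\ \ (r_j).
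\end{gather*}
If $n=2j+3$, add also a node $\omega$, arcs $v^2\to\omega$ of capacity $\sigma(v)$, and an arc $\omega\to\omega_2$ of capacity $c_{j+1}(L)-r_{j+1}$.

Minimizing over the positions of the added nodes, we see that (3) says exactly that every cut has capacity at least $c_j(L)$. By the max-flow min-cut theorem, there is an integer flow of value $c_j(L)$. If $n=2j+3$, shift the splitting at $v$ by the flow $t_v$ on $v^2\to\omega$. Decomposing the flow into paths gives strands for all the lower ends of degree $j$, and exactly $r_j$ of them are cancelling.

We fill the unused weight of color $j$ with strands of lower degree $n-1-j$, proceeding upwards. At a vertex $v$, the capacity of $v^1\to v^2$ guarantees that enough of them arrive to serve the unused upper ends of degree $n-j$. These strands are cancelling. The other arriving strands and the $c_{n-1-j}(v)$ new ones either end as essential strands at the unused upper ends of degree $j+1$, or continue along the edges above $v$. The numbers agree by \eqref{e:split}.

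If $n=2\mu+1$, then \eqref{e:split} likewise yields $c_\mu(L)-\sum t_v\ge r_\mu$ strands of color $\mu$ with nonconstant paths. Declare $r_\mu$ of them cancelling and the rest essential.

We now have a strand system with $r_j$ cancelling strands of lower degree $j$ for every $j\le(n-1)/2$. So the number of marks of degree $j$ on essential strands is $\bar b_j$ for these $j$, and by symmetry for all $j\ne n/2$. The alternating sum of these numbers over all $j$ is $\sum(-1)^jm_j(L)$. This equals $\sum(-1)^j\bar b_j$, since $r_{n-1}=0$. Hence the count is also correct in degree $n/2$.
\end{proof}

The proof shows that (3) can be tested by $\lfloor n/2\rfloor-1$ maximum flow computations. For $M=S^1\times S^{n-1}$, one takes $\bar b_1=\bar b_{n-1}=1-\beta_1(L)$ and all other $\bar b_j=0$.

\begin{example}\label{ex}
Let $n\ge4$. Consider a chain of four closed orbits, with $g_1=1$ and all other weights zero on each edge. Suppose the indices are $0,1,n-2,n-1$ from bottom to top. Then the three edges carry strands with degrees $(1,2)$, $(1,n-1)$ and $(n-2,n-1)$, so the chain is associated with an NS flow on $S^1\times S^{n-1}$.

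Now exchange the two middle vertices. The mark of degree $n-1$ at the second vertex can only be joined to the sink. The mark of degree $1$ at the third vertex can only be joined to the source. Both strands are essential, so this chain does not occur on $S^1\times S^{n-1}$. Thus no criterion which looks only at the cycle rank and at the vertices with their adjacent edges, as in \cite{Yu}, is valid for $n\ge4$.
\end{example}

\section{Other manifolds}\label{s6}

Every even manifold has the mod $2$ Betti numbers of some standard manifold. Proposition \ref{p:nec} and Theorem \ref{t:main} therefore show that the standard manifolds carry the most graphs.

\begin{corollary}
A graph associated with a Smale flow on an even manifold is associated with a Smale flow on every standard manifold with the same mod $2$ Betti numbers.
\end{corollary}

On the other hand, the connected sum hypothesis in Theorem \ref{t:main} is close to necessary.

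\begin{proposition}
Let $M$ be even, and suppose that the conclusion of Theorem \ref{t:main} holds for $M$. Then $M$ is homeomorphic to $S^n$, or to a connected sum of topological manifolds each consisting of four handles, of indices $0,p,n-p,n$.
\end{proposition}

\begin{proof}
Group the Betti numbers $b_1,\dots,b_{n-1}$ into $l$ pairs of degrees $(p_i,n-p_i)$, with $p_i\le n/2$. If $l=0$, the graph with two singularities occurs, and $M$ is homeomorphic to $S^n$.

Otherwise, take $l$ chains of singularities, with indices $0,p_i,n-p_i$ from bottom to top. Merge them by $l-1$ singularities of index $1$, and put a singularity of index $n$ on top. Place one essential strand on the upper edge of each chain, and define the weights accordingly. This system is of type $M$. So $M$ minus a ball is a boundary connected sum of manifolds $W_i$, each with three handles, of indices $0,p_i,n-p_i$. The connected sum of the $\partial W_i$ is $S^{n-1}$. By the generalized Schoenflies theorem \cite{Br}, each $\partial W_i$ is homeomorphic to a sphere. Capping them off gives the summands.
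\end{proof}

\begin{proposition}
For $n\ge6$, no algorithm decides, given $M$ and $L$, whether $L$ is associated with an NS flow on $M$.
\end{proposition}

\begin{proof}
By a theorem of S. P. Novikov \cite[\S10]{VKF}, there is an effectively constructed sequence of smooth homology $n$-spheres $P$ for which the triviality of $\pi_1(P)$ is undecidable. Put $M=(S^1\times S^{n-1})\,\sharp\,P$. Let $L$ consist of a repelling and an attracting closed orbit, joined by an edge whose only nonzero weight is $g_1=1$.

If $L$ occurs on $M$, then every loop can be pushed off the repeller and into the attractor. So $\mathbb Z*\pi_1(P)$ is cyclic, and $\pi_1(P)=1$. Conversely, if $\pi_1(P)=1$, then $P$ is a twisted sphere \cite[\S9]{Mi}. Regluing a flow with graph $L$ on $S^1\times S^{n-1}$ along a disk in its regular level then gives such a flow on $M$.
\end{proof}

\end{document}
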